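\documentclass[11pt,reqno]{article}

\usepackage[letterpaper,hmargin=1in,top=1in,bottom=1.1in]{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\titlespacing{\subsection}{0pt}{2ex plus .1ex minus .2ex}{.8em}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{.3em}{}[.]
\titlespacing{\subsubsection}{0pt}{1ex plus .1ex minus .2ex}{.5em}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{cite}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{\mathrm d}
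\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdist}{\overset{d}{=}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{\bf\Large A short proof of the oriented Kesten--McKay law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of He and Huang that the eigenvalues of a
random $d$-regular digraph follow the oriented Kesten--McKay law for every
fixed $d\geq2$. The proof rests on one anticoncentration estimate for the sum
of a left and a right approximate eigenvector, which comes from an entropy
inequality. Combined with a single column transposition, this estimate controls
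both the smallest singular value and the number of small singular values. No
finite fields or local laws are needed, and all degrees are treated together.
We also improve the lower bound on the smallest singular value of the shifted
adjacency matrix from $e^{-o(N)}$ to $N^{-O(1)}$, for every complex shift other
than $0$ and $d$.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Fix $d\geq2$. Choose a digraph uniformly among those on $N$ labelled vertices
that have no loops, no multiple edges, and all in-degrees and out-degrees equal
to $d$. We write $A$ for its adjacency matrix and
$L_A=N^{-1}\sum_{j}\delta_{\lambda_j(A)}$ for its empirical eigenvalue measure.

In the undirected case, counting closed walks identifies the limiting spectrum
as the Kesten--McKay law \cite{Kesten,McKay}. Walk counts do not suffice for a
non-normal matrix. The limit of $L_A$ was conjectured
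\cite{BordenaveChafai,CookCircular} to be the \emph{oriented Kesten--McKay law}
$\mu_d$, whose density on $\C$ is
\[
 h_d(z)=\frac{d^2(d-1)}{\pi(d^2-|z|^2)^2}\,\one_{\{|z|<\sqrt d\}}\,.
\]
He and Huang recently settled this conjecture. Our purpose is to give a simpler
proof of their theorem.

\begin{theorem}[He and Huang \cite{HeHuang}]\label{thm:okm}
For every fixed $d\geq2$, the measure $L_A$ converges weakly in probability to
$\mu_d$ as $N\to\infty$.
\end{theorem}

By Girko's method \cite{Girko}, the problem is to show that the small singular
values of $A-w$ contribute little to $N^{-1}\log|\det(A-w)|$. For degrees
tending to infinity this was done by Cook \cite{CookCircular} and by Litvak,
Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef
\cite{LLTTYShifted,LLTTYCircular}. For fixed $d\geq3$, Adhikari and Dembo
\cite{AdhikariDembo} proved a local law for the singular values, which left the
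smallest one as the remaining obstacle. He and Huang showed that
$\P(s_{\min}(A-w)\leq e^{-cN})=o(1)$ for all $c>0$ and
$w\in\Q(i)\setminus\{0,d\}$. Their argument uses reduction modulo primes,
M\'esz\'aros's mixing theorem \cite{Meszaros}, contiguity and graph
supersaturation. To reach Theorem~\ref{thm:okm} they add a count of
polynomially small singular values and the local law of \cite{AdhikariDembo}.
The case $d=2$ needs a separate local limit theorem and the estimates of
\cite{CGVTH}.

We use none of these tools, and we obtain a stronger small-ball estimate.

\begin{theorem}\label{thm:small}
For every $d\geq2$ and $w\in\C\setminus\{0,d\}$ there is $K=K(d,w)$ such that
\[
 \P\bigl(s_{\min}(A-w)\leq N^{-K}\bigr)=o(1)\,.
\]
\end{theorem}

The proof goes through a compactness argument, so it gives no rate for the
$o(1)$. Apart from textbook facts, we quote two results: the configuration
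model is simple with probability bounded below (see \eqref{simple}), and
$\mu_d$ is the Brown measure of a sum of $d$ free Haar unitaries (see
\eqref{brown}).

Several ideas come from \cite{HeHuang}, and we reprove them in the form we
need. They are the column transposition, the growth of level sets under
expansion, the exclusion of atoms from a limiting row law by counting
colourings, and the observation that most transpositions increase a regularized
determinant when small singular values are present. There are two main new
steps. First, we colour the graph by a left and a right approximate eigenvector
\emph{at the same time}, and find that their mutual information stays bounded
at all resolutions. This replaces the arithmetic part of \cite{HeHuang}.
Second, we run the regularized determinant argument at every scale, which
replaces the local laws.

\subsection*{Other related works}
Lemma~\ref{lem:entropy} is a directed form of the star--edge entropy inequality
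of Backhausz and Szegedy \cite{BSgirth}; related counting arguments are due to
Bollob\'as \cite{Bollobas} and Bowen \cite{Bowen}. Entropy inequalities were
applied to almost eigenvectors of undirected regular graphs in \cite{BSeigen},
and combined with switchings in \cite{HeHuangWang}. For earlier uses of
switchings to study the rank of regular digraphs, see
\cite{CookSingularity,LLTTYRank}. Lower bounds in $\ell^p$ derived from
expansion are familiar for $1\leq p<2$, see \cite{GMM}; we use a small $p$. The
Cauchy--Schwarz step in Section~\ref{sec:small} is a simple case of the
decoupling used by Costello, Tao and Vu \cite{CTV}. The last step of
Section~\ref{sec:girko} is standard \cite{TaoVu,BordenaveChafai}. The limiting
law for sparse matrices with independent entries was found by Sah,
Sahasrabudhe and Sawhney \cite{SSS}.

\subsection{Outline of proof}
\subsubsection*{Joint anticoncentration}
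Suppose that $(A-w)x\approx0$ and $(A-w)^{\T}y\approx0$, with $(x,y)\neq0$.
Proposition~\ref{prop:key} says that only a small proportion of the numbers
$x_i+y_i$ can lie in a small disk. Expansion shows that, after normalization in
$\ell^p$, the empirical law of $(x_i,y_i)$ has a nonzero limit. The entropy
inequality shows that this limit is absolutely continuous with respect to the
product of its marginals, and that each marginal is either $\delta_0$ or
atomless.

\subsubsection*{The least singular value}
Put $G=(A-w)^{-1}$. Exchanging columns $i$ and $j$ of $A$ multiplies
$\det(A-w)$ by $-\kappa_{ij}$, where
$\kappa_{ij}=1+w(e_i-e_j)^{\T}G(e_i-e_j)$. The key observation is that
\[
 \kappa_{2i}-\kappa_{1i}=w(x_i+y_i)+\text{const}\,,
 \qquad x=G(e_1-e_2)\,,\quad y=G^{\T}(e_1-e_2)\,,
\]
and that $x,y$ solve the eigenvector equations in all but two rows. Hence
$\kappa_{ij}$ is rarely tiny. The exchange is a measure-preserving involution,
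so $\kappa_{ij}$ is rarely huge. The same identity then bounds $x$, and
Theorem~\ref{thm:small} follows.

\subsubsection*{The hard edge}
If $A-w$ has many singular values below $\lambda$, then by anticoncentration
four fifths of the column exchanges increase $\det((A-w)^*(A-w)+\lambda^2)$. By
symmetry, a given exchange does so with probability at most $1/2$. Since the
number of such singular values is concentrated, its mean is
$O(N\lambda^c+\sqrt N)$ for some $c>0$.

\subsection*{Organization}
Section~\ref{sec:inputs} contains two first-moment estimates for the
configuration model, and Section~\ref{sec:key} derives joint anticoncentration
from them. Theorem~\ref{thm:small} is proved in Section~\ref{sec:small}, the
hard-edge count in Section~\ref{sec:count}, and Theorem~\ref{thm:okm} in
Section~\ref{sec:girko}.

\section{The configuration model, expansion, and entropy}\label{sec:inputs}

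\subsection*{Notation}
We fix $d\geq2$ and $w\in\C\setminus\{0,d\}$, and put $C=A-w$. Constants may
depend on $d$ and $w$. The singular values of $C$ are $\tau_1,\ldots,\tau_N$,
and $n_\lambda=\#\{j:\tau_j\leq\lambda\}$. We write $\|x\|$ for the Euclidean
norm and, for $0<p<1$,
\[
 \|x\|_p=\Big(\frac1N\sum_{i=1}^N|x_i|^p\Big)^{1/p}\,,\qquad
 \|x\|_{p,*}=\Big(\frac1N\sum_{i=3}^N|x_i|^p\Big)^{1/p}\,.
\]
Thus $\|\cdot\|_{p,*}$ ignores the first two coordinates, and
\begin{equation}\label{norms}
 N^{-1/p}\|x\|\leq\|x\|_p\leq N^{-1/2}\|x\|\,.
\end{equation}
Shannon entropy and mutual information are denoted by $H$ and $I(\cdot\,;\cdot)$.

\subsection{The configuration model}
Give each vertex in $[N]=\{1,\ldots,N\}$ an ordered list of $d$ outgoing and
$d$ incoming half-edges. Match the outgoing half-edges to the incoming ones by
a uniform bijection $\pi$. An edge from $i$ to $j$ has \emph{tail} $i$ and
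\emph{head} $j$. Every digraph without loops and multiple edges arises from
exactly $(d!)^{2N}$ bijections, and it is classical \cite{Bender} that
\begin{equation}\label{simple}
 \P(\text{no loops and no multiple edges})\longrightarrow e^{-d-(d-1)^2/2}>0\,.
\end{equation}
It therefore suffices to prove both theorems in this model. \emph{From now on,
$A_{ij}$ is the number of edges from $i$ to $j$ in the configuration model.}
All row and column sums of $A$ equal $d$, so $\|A\|\leq d$. The law of $A$ is
invariant under $A\mapsto A^{\T}$, under permutations of the columns, and under
relabelling of the vertices.

\subsection{Expansion}
For $S\subset[N]$ put $m_S(i)=\one_S(i)+\sum_{j\in S}A_{ij}$. Note that
$\sum_im_S(i)=(d+1)|S|$.

\begin{lemma}\label{lem:expansion}
There is $\delta=\delta(d)>0$ such that, with probability $1-o(1)$,
\begin{equation}\label{expansion}
 \#\{i\geq3:m_S(i)=1\}\geq|S|/2\qquad\text{whenever }|S|\leq\delta N\,.
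\end{equation}
\end{lemma}

\begin{proof}
Let $s=|S|\geq1$, $r=\lfloor(d-1/4)s\rfloor$ and
$\Gamma=\{i\geq3:m_S(i)\geq1\}$. The left side of \eqref{expansion} is at least
$2|\Gamma|-(d+1)s$. If $|\Gamma|>r$, this exceeds $(d-3/2)s\geq s/2$. If
$|\Gamma|\leq r$, then some set $R\supset\{1,2\}$ of size $r+2$ contains $S$
and the tails of all $ds$ edges entering $S$. Since $s\leq r\leq ds-s/4$, the
probability that such a pair $(R,S)$ exists is at most
\[
 \binom Nr2^{r+2}\Big(\frac{r+2}N\Big)^{ds}
 \leq\Big(\frac{8eN}r\Big)^r\Big(\frac{3r}N\Big)^{ds}
 \leq\Big((24e)^d\Big(\frac{ds}N\Big)^{1/4}\Big)^s\,,
\]
provided $ds\leq N/2$. For small $\delta$ this is at most $2^{-s}$ for all
$s\leq\delta N$, and it tends to zero for each fixed $s$. So its sum over $s$
is $o(1)$.
\end{proof}

Put $\beta=\min(1,|w|)/(d+|w|+1)$. For the rest of the paper, fix $p\in(0,1)$
so small that
\[
 (d+1)(\beta^{-p}-1)\leq1/4\,.
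\]

\begin{lemma}\label{lem:spread}
Assume \eqref{expansion}. If $\|Cx\|_{p,*}^p<\|x\|_p^p/16$, then more than
$\delta N$ coordinates of $x$ satisfy $|x_i|^p>\|x\|_p^p/8$.
\end{lemma}

\begin{proof}
Put $S_t=\{i:|x_i|>t\}$ and $t_0^p=\|x\|_p^p/8$, and suppose that
$|S_{t_0}|\leq\delta N$. The coordinate $(Cx)_i$ is the sum of $-wx_i$ and one
term $x_j$ for each edge $i\to j$. If $m_{S_t}(i)=1$ and
$m_{S_{\beta t}\setminus S_t}(i)=0$, then one of these terms has modulus
greater than $\min(1,|w|)t$, and the others add up to at most $(d+|w|)\beta t$
in modulus. In that case $|(Cx)_i|>\beta t$. Applying \eqref{expansion} to
$S_t$ when $t\geq t_0$, we get, for all $t>0$,
\[
 \tfrac12|S_t|\leq(d+1)\bigl(|S_{\beta t}|-|S_t|\bigr)
 +\#\{i\geq3:|(Cx)_i|>\beta t\}+N\one_{\{t<t_0\}}\,.
\]
Integrate against $N^{-1}pt^{p-1}\,\dd t$. As $\beta^{-p}\leq2$, this gives
\[
 \tfrac12\|x\|_p^p\leq\tfrac14\|x\|_p^p+2\|Cx\|_{p,*}^p+\tfrac18\|x\|_p^p\,,
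\]
contrary to the hypothesis.
\end{proof}

\subsection{Entropy of stars}
Fix the graph, and let $x,y$ be two functions on $[N]$. Choose a uniform vertex
$i$. Let $j_1,\ldots,j_d$ be the heads of the edges leaving $i$, and
$k_1,\ldots,k_d$ the tails of the edges entering $i$, listed in independent
uniform orders. The \emph{star} of $(x,y)$ is the random pair
\[
 \bX=(X_0,\ldots,X_d)=(x_i,x_{j_1},\ldots,x_{j_d})\,,\qquad
 \bY=(Y_0,\ldots,Y_d)=(y_i,y_{k_1},\ldots,y_{k_d})\,.
\]
Each of $i\to j_r$ and $k_r\to i$ is a uniform edge. Therefore
\begin{equation}\label{symmetry}
 X_r\eqdist X_0\,,\qquad Y_r\eqdist Y_0\,,\qquad
 (Y_0,X_r)\eqdist(Y_r,X_0)\eqdist(Y_0,X_1)\qquad(1\leq r\leq d)\,.
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $m=\lfloor\log N\rfloor$. With probability $1-o(1)$, the star of every pair
$x,y\in[m]^N$ satisfies
\begin{equation}\label{star-edge}
 H(\bX,\bY)\geq dH(Y_0,X_1)-N^{-1/2}\,.
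\end{equation}
\end{lemma}

\begin{proof}
Given $\pi,x,y$, let $\omega_i\in[m]^{2d+2}$ be the value of the star at the
vertex $i$ when the edges are listed in the order of their half-edges at $i$.
Let $\rho$ be the empirical law of $\omega_1,\ldots,\omega_N$. The law of
$(\bX,\bY)$ is an average of images of $\rho$ under permutations of
coordinates, so $H(\bX,\bY)\geq H(\rho)$ by concavity.

From the array $\omega$ alone one can read off, for each half-edge, the label
$(y_{\rm tail},x_{\rm head})\in[m]^2$ of the edge containing it. The bijection
$\pi$ must preserve these labels. Their empirical law $\gamma$ on the outgoing
half-edges is determined by $\rho$, and it is the law of $(Y_0,X_1)$.

There are at most $(N+1)^{m^{2d+2}}$ possible $\rho$, and at most
$e^{NH(\rho)}$ arrays for each. For a fixed array, the probability that $\pi$
preserves the labels is at most
\[
 \frac{\prod_{\ell\in[m]^2}(dN\gamma_\ell)!}{(dN)!}
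 \leq(dN+1)^{m^2}e^{-dNH(\gamma)}\,.
\]
Hence the probability that $\pi$ preserves the labels of some array with
$H(\rho)<dH(\gamma)-N^{-1/2}$ is at most
$(N+1)^{m^{2d+2}}(dN+1)^{m^2}e^{-\sqrt N}=o(1)$.
\end{proof}

Let $\cG_N$ be the event that \eqref{expansion} holds for both $A$ and
$A^{\T}$ and that \eqref{star-edge} holds for all $x,y\in[m]^N$. Then
$\P(\cG_N)=1-o(1)$.

\section{Joint anticoncentration}\label{sec:key}

\begin{proposition}\label{prop:key}
For every $\eps>0$ there is $\eta>0$ such that the following holds on $\cG_N$
for all large $N$. Suppose that $x,y\in\C^N$ satisfy
\[
 t:=\max(\|x\|_p,\|y\|_p)>0\,,\qquad
 \max\bigl(\|Cx\|_{p,*},\|C^{\T}y\|_{p,*}\bigr)\leq\eta t\,.
\]
Then, for every $c\in\C$,
\[
 \#\{i:|x_i+y_i-c|\leq\eta t\}\leq\eps N\,.
\]
\end{proposition}

We first prove the corresponding statement for limits of stars. For a map
$\phi$ on $\C$, write $\phi(\bX)=(\phi(X_0),\ldots,\phi(X_d))$.

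\begin{lemma}\label{lem:limit}
Let $\bX,\bY$ be random vectors in $\C^{d+1}$ that satisfy \eqref{symmetry} and
the following conditions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\E|X_0|^p+\E|Y_0|^p<\infty$;
\item $X_1+\cdots+X_d=wX_0$ and $Y_1+\cdots+Y_d=wY_0$ almost surely;
\item $H(\phi(\bX),\psi(\bY))\geq dH(\psi(Y_0),\phi(X_1))$ for all Borel maps
$\phi,\psi$ with finitely many values.
\end{enumerate}
Then either $X_0=Y_0=0$ almost surely, or the law of $X_0+Y_0$ has no atoms.
\end{lemma}

\begin{proof}
Let $\mu$ and $\nu$ be the laws of $X_0$ and $Y_0$. Write $Z^{(n)}$ for the
half-open dyadic square of side $2^{-n}$ that contains $Z$. By (i), all
$X_r^{(n)}$ and $Y_r^{(n)}$ have finite entropy. Keeping finitely many squares,
merging the others, and letting the number kept increase, we see that (iii)
also holds when $\phi$ or $\psi$ is the map $z\mapsto z^{(n)}$.

Since $w\neq0$, condition (ii) gives a constant $M$, \emph{independent of $n$},
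such that any $d$ of $X_0^{(n)},\ldots,X_d^{(n)}$ leave at most $M$
possibilities for the remaining one. The same holds for $\bY$.

We use a standard property of relative entropy \cite{Gray}. If $P,Q$ are
probability measures on $\C^k$, then the relative entropies of their dyadic
discretizations increase to $D(P\Vert Q)$. In particular $P\ll Q$ if these are
bounded, and $P=Q$ if they tend to zero.

\smallskip
\noindent\emph{Step 1: the law of $(X_0,Y_0)$ is absolutely continuous with
respect to $\mu\otimes\nu$.} Put
\[
 h=H(X_0^{(n)})+H(Y_0^{(n)})\,,\qquad I_0=I(X_0^{(n)};Y_0^{(n)})\,,\qquad
 I_1=I(X_1^{(n)};Y_0^{(n)})\,.
\]
By (iii), the chain rule and \eqref{symmetry},
\begin{align*}
 d(h-I_1)&\leq H(\bX^{(n)},\bY^{(n)})\\
 &\leq H(X_0^{(n)},Y_0^{(n)})
 +\sum_{r=1}^{d-1}\Bigl(H(X_r^{(n)}\mid Y_0^{(n)})
                       +H(Y_r^{(n)}\mid X_0^{(n)})\Bigr)+2\log M\\
 &=h-I_0+(d-1)(h-2I_1)+2\log M\,.
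\end{align*}
The terms in $h$ cancel, leaving
\[
 I_0+(d-2)I_1\leq2\log M\,.
\]
As $d\geq2$, we get $I_0\leq2\log M$ for every $n$, which proves the claim.

\smallskip
\noindent\emph{Step 2: $\mu$ is atomless or purely atomic.} With $\psi$
constant, (iii) reads
\begin{equation}\label{one-sided}
 H(\phi(\bX))\geq dH(\phi(X_0))\,.
\end{equation}
Let $\varrho$ be the law of $(X_1,\ldots,X_d)$, and let $D_n$ be the relative
entropy of the $n$th discretizations of $\varrho$ and $\mu^{\otimes d}$. By
\eqref{one-sided},
\begin{equation}\label{Dn}
 D_n=dH(X_0^{(n)})-H(X_1^{(n)},\ldots,X_d^{(n)})
 \leq H(X_0^{(n)}\mid X_1^{(n)},\ldots,X_d^{(n)})\leq\log M\,.
\end{equation}
Hence $\varrho\ll\mu^{\otimes d}$. Let $\cA$ be the countable set of atoms of
$\mu$. For $1\leq r\leq d$, the set
$\{z\in\C^d:z_1+\cdots+z_d\in w\cA,\ z_r\notin\cA\}$ is
$\mu^{\otimes d}$-null by Fubini's theorem. So $X_0\in\cA$ implies $X_r\in\cA$
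almost surely. These two events have the same probability, and therefore they
coincide almost surely. Now \eqref{one-sided} with $\phi=\one_{\cA}$ gives
$H(\phi(X_0))\geq dH(\phi(X_0))$. Thus $\mu(\cA)\in\{0,1\}$.

\smallskip
\noindent\emph{Step 3: if $\mu$ is purely atomic, then $\mu=\delta_0$.} Take a
finite set $\cA'\subset\cA$, and let $E$ be the event that
$X_1,\ldots,X_d\in\cA'$. For large $n$ the points of $\cA'$ lie in distinct
squares, so on $E$ the squares $X_1^{(n)},\ldots,X_d^{(n)}$ determine $X_0$. By
\eqref{Dn},
\[
 \lim_{n\to\infty}D_n\leq H(\one_E)+\P(E^c)\log M\,.
\]
The right side tends to zero as $\cA'$ increases to $\cA$. Hence
$X_1,\ldots,X_d$ are independent.

Let $b$ be an atom of maximal mass $\alpha$, and put $Z=X_2+\cdots+X_d$. Then
\[
 \alpha=\P(X_0=b)=\P(X_1=wb-Z)=\E\,\mu(\{wb-Z\})\,.
\]
So $wb-Z$ lies almost surely in the finite set of atoms of mass $\alpha$. Thus
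$Z$ takes finitely many values, and $\cA$ is finite. By (ii) and independence,
$w\cA$ is the $d$-fold sumset of $\cA$. This sumset has at least $2|\cA|-1$
elements, as one sees by ordering $\C$ lexicographically. Hence $\cA=\{b\}$ and
$wb=db$. Since $w\neq d$, we have $b=0$.

\smallskip
Steps 2 and 3 apply equally to $\nu$. So, unless $\mu=\nu=\delta_0$, one of
$\mu,\nu$ is atomless. Then each set $\{(z,z'):z+z'=c\}$ is
$\mu\otimes\nu$-null, and Step~1 gives $\P(X_0+Y_0=c)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose that the statement fails for some $\eps>0$. Then along a sequence
$N\to\infty$ there are graphs in $\cG_N$ and counterexamples $x,y,c_N$ with
$\eta=\eta_N\to0$. By scaling, take $t=1$. Every coordinate of the star of
$(x,y)$ then has $p$th absolute moment at most one. So along a subsequence the
stars converge in law to some $(\bX,\bY)$, which satisfies \eqref{symmetry}
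and (i).

For the star at the vertex $i$ we have
\[
 X_1+\cdots+X_d-wX_0=(Cx)_i\,,\qquad Y_1+\cdots+Y_d-wY_0=(C^{\T}y)_i\,.
\]
Both tend to zero in probability, since $\eta_N\to0$ and $\P(i\leq2)=2/N$. This
gives (ii).

For (iii), let $\mu,\nu$ be the laws of the limits $X_0,Y_0$. If $\phi$ is
continuous $\mu$-almost everywhere and $\psi$ is continuous $\nu$-almost
everywhere, apply \eqref{star-edge} to the colourings $(\phi(x_i))_i$ and
$(\psi(y_i))_i$ and pass to the limit. The sets with $\mu$-null boundary form
an algebra that generates the Borel sets. Hence any Borel $\phi$ with finite
range agrees, off a set of arbitrarily small $\mu$-measure, with an almost
everywhere continuous map into the same range. The same holds for $\psi$ and
$\nu$. Entropy on a finite alphabet is continuous in total variation, so (iii)
follows.

Lemma~\ref{lem:spread}, applied to $A$ or to $A^{\T}$, shows that the limit
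satisfies
\[
 \P\bigl(\max(|X_0|,|Y_0|)^p\geq1/8\bigr)\geq\delta\,.
\]
By Lemma~\ref{lem:limit}, the law of $X_0+Y_0$ therefore has no atoms. On the
other hand, more than $\eps N$ of the numbers $x_i+y_i$ lie within $\eta_N$ of
$c_N$. By tightness $(c_N)$ is bounded, and any limit point $c$ satisfies
$\P(X_0+Y_0=c)\geq\eps$. This is a contradiction.
\end{proof}

\section{A polynomial small-ball estimate}\label{sec:small}

Put $a_{ij}=e_i-e_j$ and $P_{ij}=I-a_{ij}a_{ij}^{\T}$. The matrix $AP_{ij}$ is
obtained from $A$ by exchanging columns $i$ and $j$. Since $P_{ij}^2=I$, for
every $z\in\C$ we have
\begin{equation}\label{transposition}
 (AP_{ij}-z)P_{ij}=A-z+za_{ij}a_{ij}^{\T}\,,\qquad
 (A,AP_{ij})\eqdist(AP_{ij},A)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Choose a transcendental number $z=z_N$ with $|z-w|\leq e^{-N}$. Then $z$ is not
an eigenvalue of any integer matrix, and we may put
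\[
 G=(A-z)^{-1}\,,\qquad\kappa_{ij}=1+za_{ij}^{\T}Ga_{ij}\,,\qquad
 \theta=N^{-1/p}\,.
\]
By \eqref{transposition}, $|\kappa_{ij}|=|\det(AP_{ij}-z)|/|\det(A-z)|$, and
hence
\begin{equation}\label{reversal}
 |\kappa_{ij}|\eqdist1/|\kappa_{ij}|\,.
\end{equation}

\smallskip
\noindent\emph{Step 1: comparing two transpositions.} Let $x=Ga_{12}$ and
$y=G^{\T}a_{12}$. Expanding the quadratic forms gives, for $i\geq3$,
\[
 \kappa_{2i}-\kappa_{1i}=z\,(x_i+y_i+G_{22}-G_{11})\,.
\]
Moreover, $Cx=a_{12}+(z-w)x$ and $C^{\T}y=a_{12}+(z-w)y$. Thus
$\|Cx\|_{p,*}\leq e^{-N}\|x\|_p$, and likewise for $y$. Fix $\eps>0$ and apply
Proposition~\ref{prop:key} and \eqref{norms}. On $\cG_N$, for large $N$, all
but $\eps N$ of the indices $i\geq3$ satisfy
\[
 |\kappa_{2i}-\kappa_{1i}|>|z|\eta\theta\|x\|\geq2\theta^2\|x\|\,.
\]
The law of $A$ and the number $\|x\|$ are invariant under relabelling of the
vertices $3,\ldots,N$. Since $\eps$ is arbitrary, with probability $1-o(1)$ we
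have
\begin{equation}\label{two-labels}
 \max(|\kappa_{13}|,|\kappa_{23}|)>\theta^2\|x\|\,.
\end{equation}

\smallskip
\noindent\emph{Step 2: reversal.} For large $N$ we have
$\|x\|\geq\sqrt2/(d+|z|)\geq\theta$. Let $q$ be the proportion of indices
$j\neq3$ with $|\kappa_{j3}|\leq\theta^3$. By relabelling and
\eqref{two-labels},
\[
 \P(|\kappa_{13}|\leq\theta^3)^2=(\E q)^2\leq\E q^2
 \leq\P\bigl(|\kappa_{13}|\leq\theta^3,\ |\kappa_{23}|\leq\theta^3\bigr)
 +\frac1{N-1}=o(1)\,.
\]
Now \eqref{reversal} gives $\P(|\kappa_{13}|\geq\theta^{-3})=o(1)$, and the
same holds for $\kappa_{23}$. Returning to \eqref{two-labels}, we obtain
\[
 \P\bigl(\|Ga_{12}\|>\theta^{-5}\bigr)=o(1)\,.
\]

\smallskip
\noindent\emph{Step 3: the least singular vector.} By relabelling and Markov's
inequality, with probability $1-o(1)$ the event $\cG_N$ holds and at least
$N/2$ indices $i$ satisfy $\|Ga_{1i}\|\leq\theta^{-5}$. Suppose that, on this
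event, some unit vector $v$ has $\|(A-z)^{\T}v\|\leq\theta^7$. For each of
these indices,
\[
 |v_1-v_i|=|v^{\T}(A-z)Ga_{1i}|\leq\theta^2\,.
\]
By \eqref{norms}, we also have $\|v\|_p\geq\theta$ and
$\|C^{\T}v\|_{p,*}\leq\theta^7+e^{-N}$. For large $N$, the pair $(0,v)$ then
contradicts Proposition~\ref{prop:key} with $\eps=1/4$. So, with probability
$1-o(1)$,
\[
 s_{\min}(C)\geq s_{\min}(A-z)-e^{-N}>\theta^7-e^{-N}>\theta^8\,.
\]
The theorem follows with $K=8/p$.
\end{proof}

\section{A hard-edge count at all scales}\label{sec:count}

\begin{proposition}\label{prop:count}
There are $K_0$ and $N_0$ such that, for all $N\geq N_0$ and $0<\lambda\leq1$,
\[
 \frac{\E n_\lambda}N\leq K_0\lambda^{p/2}+2\sqrt{d/N}\,.
\]
\end{proposition}

Write $F=n_\lambda/N$. Let $\Pi$ and $\Pi'$ be the spectral projections of
$C^*C$ and $CC^*$ for the interval $[0,\lambda^2]$. Both have rank $n_\lambda$.

\begin{lemma}\label{lem:visible}
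There is $c>0$ such that the following holds on $\cG_N$ for all large $N$ and
all $\lambda>0$. If $\sigma:=cF^{1/p}\geq\lambda$, then at least $\frac45N^2$
ordered pairs $(i,j)$ satisfy both $\|\Pi a_{ij}\|>\sigma$ and
$\|\Pi'a_{ij}\|>\sigma$.
\end{lemma}

\begin{proof}
Take $\eta$ from Proposition~\ref{prop:key} with $\eps=1/20$, and put
$c=48^{-1/p}\eta/2$. Let $\cB=\{(i,j):\|\Pi a_{ij}\|\leq\sigma\}$. Fix an
orthonormal basis $v_1,\ldots,v_n$ of the range of $\Pi$, where $n=n_\lambda$,
and let $x=\sum_k\pm v_k$ with independent uniform signs. Then $\|x\|^2=n$.
Averaging over the signs,
\[
 \E|x_i|^4\leq3\Pi_{ii}^2\leq3\Pi_{ii}\,,\qquad
 \E|x_i-x_j|^2=\|\Pi a_{ij}\|^2\,.
\]
By Markov's inequality, we can choose the signs so that
\begin{equation}\label{signs}
 \sum_i|x_i|^4\leq12n\,,\qquad
 \sum_{(i,j)\in\cB}|x_i-x_j|^2\leq2\sigma^2|\cB|\,.
\end{equation}
Summing the inequality $s^2\leq24s^p+s^4/24$ over $s=|x_i|$ gives
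$\|x\|_p^p\geq F/48$, that is, $\eta\|x\|_p\geq2\sigma$. Also
$\|Cx\|_{p,*}\leq N^{-1/2}\lambda\|x\|\leq\lambda\leq\sigma$. So
Proposition~\ref{prop:key} applies to $(x,0)$, and at most $N^2/20$ pairs
satisfy $|x_i-x_j|\leq2\sigma$. By \eqref{signs}, at least half of the pairs in
$\cB$ do. Hence $|\cB|\leq N^2/10$.

For $\Pi'$ we argue in the same way, using the pair $(0,\overline x)$ and the
identity $\|C^{\T}\overline x\|=\|C^*x\|$.
\end{proof}

Put $\Psi(A)=\det(C^*C+\lambda^2)$. The next inequality is taken from
\cite{HeHuang}, and we include its proof.

\begin{lemma}\label{lem:det}
Let $a=a_{ij}$, $L=a^*(CC^*+\lambda^2)^{-1}a$ and
$R=a^*(C^*C+\lambda^2)^{-1}a$. Then
\[
 \Psi(AP_{ij})\geq|w|^2\lambda^2LR\,\Psi(A)\,.
\]
\end{lemma}

\begin{proof}
With $B=C(C^*C+\lambda^2)^{-1}$, we have
\[
 \Psi(A)=\det\begin{pmatrix}\lambda&C\\-C^*&\lambda\end{pmatrix},\qquad
 \begin{pmatrix}\lambda&C\\-C^*&\lambda\end{pmatrix}^{-1}
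 =\begin{pmatrix}\lambda(CC^*+\lambda^2)^{-1}&-B\\
                 B^*&\lambda(C^*C+\lambda^2)^{-1}\end{pmatrix}.
\]
By \eqref{transposition}, $\Psi(AP_{ij})$ is the same determinant with $C$
replaced by $C+waa^*$. This is a perturbation of rank two. With $g=a^*Ba$, we
obtain
\[
 \frac{\Psi(AP_{ij})}{\Psi(A)}
 =\det\left[I+\begin{pmatrix}0&w\\-\overline w&0\end{pmatrix}
 \begin{pmatrix}\lambda L&-g\\\overline g&\lambda R\end{pmatrix}\right]
 =|1+w\overline g|^2+|w|^2\lambda^2LR\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Choose $K_0$ with $c^2K_0^{2/p}>\max(1,2/|w|)$. Suppose that $\cG_N$ holds and
that $F\geq K_0\lambda^{p/2}$. Then $\sigma\geq\lambda$ and
$|w|\sigma^2>2\lambda$. For each of the pairs given by
Lemma~\ref{lem:visible}, we have $L,R\geq\sigma^2/(2\lambda^2)$, so
Lemma~\ref{lem:det} gives $\Psi(AP_{ij})>\Psi(A)$. For any fixed pair, this
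strict inequality has probability at most $1/2$ by \eqref{transposition}.
Averaging over the pairs yields
\[
 \tfrac45\,\P\bigl(\cG_N\cap\{F\geq K_0\lambda^{p/2}\}\bigr)\leq\tfrac12\,.
\]
Hence, for $N$ larger than some $N_0$ that does not depend on $\lambda$,
\begin{equation}\label{quantile}
 \P(F<K_0\lambda^{p/2})\geq1/4\,.
\end{equation}

Exchanging two values of the bijection $\pi$ changes $A$ by a matrix of rank at
most one, so it changes $n_\lambda$ by at most one. Reveal the $dN$ values of
$\pi$ one at a time. The conditional laws of $\pi$ given two different outcomes
of one step are related by a single such exchange. So the Doob martingale of
$n_\lambda$ has increments bounded by one, and $\Var F\leq d/N$. Chebyshev's
inequality and \eqref{quantile} now give
$\E F\leq K_0\lambda^{p/2}+2\sqrt{d/N}$.
\end{proof}

\section{Hermitization and the limiting law}\label{sec:girko}

Let $T$ be the adjacency operator of the directed Cayley graph of the free
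group on $d$ generators. This graph is the tree in which all in-degrees and
out-degrees equal $d$, and $T$ is a sum of $d$ free Haar unitaries. Let $\nu^w$
be the spectral measure of $|T-w|$ at a vertex. Haagerup and Larsen
\cite[Example~5.5]{HaagerupLarsen} proved that the Brown measure \cite{Brown}
of $T$ is $\mu_d$. This means that, for all $w\in\C$,
\begin{equation}\label{brown}
 \int\log s\,\dd\nu^w(s)=U(w):=\int\log|z-w|\,\dd\mu_d(z)\,.
\end{equation}
The function $U$ is locally bounded, because $h_d$ is bounded and has compact
support. Put
\[
 U_A(w)=\int\log|z-w|\,\dd L_A(z)=\frac1N\sum_{j=1}^N\log\tau_j\,.
\]

\begin{proposition}\label{prop:potential}
For each $w\in\C\setminus\{0,d\}$, we have $U_A(w)\to U(w)$ in probability.
\end{proposition}

\begin{proof}
Exploring the ball of fixed radius around a given vertex, along edges of both
orientations, reveals boundedly many values of $\pi$. So with probability
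$1-O(1/N)$ this ball is isomorphic to the corresponding ball in the Cayley
graph. Hence $N^{-1}\tr(C^*C)^k\to\int s^{2k}\,\dd\nu^w(s)$ in probability for
every $k$. All singular values lie in $[0,d+|w|]$, so their empirical measure
converges weakly in probability to $\nu^w$.

For $0<t<1$, write
\[
 U_A(w)=\frac1N\sum_{j=1}^N\log\max(\tau_j,t)
 -\int_0^t\frac{n_\lambda}N\,\frac{\dd\lambda}\lambda\,.
\]
The first term converges in probability to $\int\log\max(s,t)\,\dd\nu^w(s)$,
which decreases to $U(w)$ as $t\downarrow0$ by \eqref{brown}. By
Theorem~\ref{thm:small}, with probability $1-o(1)$ the integrand in the second
term vanishes for $\lambda\leq N^{-K}$. By Proposition~\ref{prop:count},
\[
 \E\int_{N^{-K}}^t\frac{n_\lambda}N\,\frac{\dd\lambda}\lambda
 \leq\frac{2K_0}p\,t^{p/2}+2K\sqrt{d/N}\,\log N\,.
\]
Apply Markov's inequality, let $N\to\infty$, and then let $t\downarrow0$.
\end{proof}

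\begin{proof}[Proof of Theorem~\ref{thm:okm}]
Let $f\in C_c^\infty(\C)$, and let $\mathbb D$ be a disk containing its
support. The eigenvalues of $A$ have modulus at most $d$, so Jensen's
inequality gives the deterministic bound
\[
 \int_{\mathbb D}|U_A(w)|^2\,\dd^2w
 \leq\sup_{|z|\leq d}\int_{\mathbb D}\bigl(\log|z-w|\bigr)^2\,\dd^2w<\infty\,.
\]
Thus $U_A-U$ is bounded in $L^2$ for the product of $\P$ and Lebesgue measure
on $\mathbb D$. By Proposition~\ref{prop:potential} it tends to zero in
measure, and therefore in $L^1$. Since $(2\pi)^{-1}\log|z|$ is the fundamental
solution of the Laplacian,
\[
 \E\Big|\int f\,\dd L_A-\int f\,\dd\mu_d\Big|
 \leq\frac{\|\Delta f\|_\infty}{2\pi}\,
 \E\int_{\mathbb D}|U_A(w)-U(w)|\,\dd^2w\longrightarrow0\,.
\]
All these measures are supported in $\{|z|\leq d\}$, so $L_A\to\mu_d$ weakly in
probability in the configuration model. By \eqref{simple}, the convergence
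persists after conditioning on the absence of loops and multiple edges.
\end{proof}

\end{document}
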